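\documentclass[12pt,reqno]{amsart}

\usepackage{amsthm,amssymb,amsmath}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{example}[defi]{Example}
\newtheorem{remark}[defi]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[defi]{Theorem}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{cor}[defi]{Corollary}

\def\IN{\mathbb{N}}
\def\IZ{\mathbb{Z}}
\def\IR{\mathbb{R}}
\def\dd{\mathbf{d}}
\def\uh{{\restriction}}
\def\leqT{\leq_{\mathrm{T}}}
\def\leqw{\leq_{\mathrm{wtt}}}

\begin{document}

\title[Maximal complexity and sums]{Maximal complexity and sums of\\ regainingly approximable numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hertling, H\"olzl and Janicki constructed a regainingly approximable number $\alpha$ with $K(\alpha\uh n)>n$ for infinitely many $n$. We replace $n$ by the best possible bound: for every left-computable $\beta$, Chaitin's $\Omega$ included, some regainingly approximable $\alpha$ satisfies $K(\alpha\uh n)>K(\beta\uh n)$ infinitely often. For computable $g$, the same $\alpha$ satisfies $K(\alpha\uh n)>n+g(n)$ infinitely often if and only if $\sum_n2^{-g(n)}$ diverges. We determine how frequently, and in which Turing degrees, the complexity of $\Omega$ can be reached. We also extend their splitting theorem from the regular reals to its full range: a left-computable number is the sum of two regainingly approximable numbers if and only if it is not Martin-L\"of random. The splitting is uniform, and both summands can be made low.

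\smallskip
\noindent
{\bf Keywords:} left-computable numbers; regaining approximability; Kolmogorov complexity; Chaitin's $\Omega$; array noncomputability; splitting

\smallskip
\noindent
{\bf AMS classification:} 03D32, 68Q30, 03D78, 03D25
\end{abstract}

\maketitle

\section{Introduction}

The limits of convergent, computable, nondecreasing sequences of rationals are known as the \emph{left-computable} or \emph{left-c.e.}\ numbers. Those that are hardest to approximate are the Martin-L\"of random ones, such as Chaitin's $\Omega$; from now on we simply say \emph{random}. This article is about a class of numbers whose approximations are, from time to time, very good.

\begin{defi}[Hertling, H\"olzl, Janicki~\cite{HHJ}]
A number $\alpha\in\IR$ is \emph{regainingly approximable} if it is the limit of a computable nondecreasing sequence $(a_t)_t$ of rationals for which the set $\{t\colon\alpha-a_t<2^{-t}\}$ is infinite.
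\end{defi}

Such a number has trivial prefix-free complexity at infinitely many lengths, so it is not random. Nevertheless, Hertling, H\"olzl and Janicki~\cite[Section~6]{HHJ} constructed a regainingly approximable $\alpha$ with
\begin{equation}\label{eq:old}
K(\alpha\uh n)>n\quad\text{for infinitely many }n.
\end{equation}
The class has since been studied in connection with speedability and near computability~\cite{HJ,HJMS,HeJ}, but we know of no improvement of~\eqref{eq:old}. Up to an additive constant, the complexity of every left-computable number is bounded by $K(\Omega\uh n)$, and $K(\Omega\uh n)-n$ tends to infinity. We close the gap between these bounds.

The difficulty is that a nonrandom number can imitate $\Omega$ only on ever smaller scales, and therefore lags behind $\Omega$ by more and more bits. The following example indicates why this need not cost anything.

\begin{example}\label{ex:idea}
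Let $\alpha=2^{-k}\Omega$. For $n\geq k$, the string $\alpha\uh n$ contains all but the last $k$ bits of $\Omega\uh n$. Suppose that these missing bits are all ones, and that $2^k$ is the largest power of two dividing $n$. Then $\Omega\uh n$ can be recovered from $\alpha\uh n$ by an algorithm that does not depend on $k$. Since $\Omega$ is random, there are infinitely many such $n$ for each $k$.
\end{example}

After fixing notation in Section~\ref{sec:notation}, we proceed in four steps.
\begin{itemize}
\item
In Section~\ref{sec:weighted} we describe a family of regainingly approximable numbers to which the idea of Example~\ref{ex:idea} applies.

\item
Section~\ref{sec:complexity} contains the main result, Theorem~\ref{thm:main}. For every left-computable $\beta$ there is a regainingly approximable $\alpha$ with
\[K(\alpha\uh n)>K(\beta\uh n)\quad\text{for infinitely many }n.\]
For $\beta=\Omega$ these $n$ necessarily have density zero, but their frequency can tend to zero more slowly than at any computable rate. The same $\alpha$ satisfies $K(\alpha\uh n)>n+g(n)$ infinitely often for every computable $g$ with $\sum_n2^{-g(n)}=\infty$. If the series converges, no left-computable number does so.

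\item
In Section~\ref{sec:degrees} we show that the complexity of $\Omega$ can be reached in exactly the array noncomputable c.e.\ degrees. A single number that works for all $g$ exists in exactly those c.e.\ degrees that are not totally $\omega$-c.a.

\item
In Section~\ref{sec:splitting} we turn to sums. By~\cite[Sections~8 and~9]{HHJ}, every regular real is a sum of two regainingly approximable numbers, while no random number is. We settle all remaining cases: every nonrandom left-computable number is such a sum, and the summands can be chosen to be low.
\end{itemize}

Our results also bear on a statement considered in Barmpalias' survey~\cite[Section~3.2]{Bar}, namely that the initial segment complexity of every nonrandom left-computable $\beta$ diverges from that of $\Omega$. Understood as $\lim_n(K(\Omega\uh n)-K(\beta\uh n))=\infty$, it is refuted by Theorem~\ref{thm:main}. Understood as divergence in density, it is proved in Theorem~\ref{thm:density}.

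\section{Notation}\label{sec:notation}

Unexplained terminology follows~\cite{DH,Soa}. We write $C$ and $K$ for plain and prefix-free complexity, $\log$ for the binary logarithm, and $\leq^+$ for inequality up to an additive constant. An \emph{order} is a computable, nondecreasing, unbounded function $h\colon\IN\to\IN\setminus\{0\}$.

As in~\cite{HHJ}, the bits and the Turing degree of $x\in\IR$ are those of the nonterminating binary expansion of its representative modulo $1$ in $(0,1]$. The first $n$ bits form the string $x\uh n$. Thus
\[0.(x\uh n)<x\leq 0.(x\uh n)+2^{-n}\quad\text{for }x\in(0,1].\]
If a nondecreasing sequence $(x_t)_t$ converges to $x$, then for each $n$ we have $x_t\uh n=x\uh n$ for almost all $t$.

Let $\Omega\in(0,1)$ be the halting probability of a universal prefix-free machine. Fix a computable, strictly increasing sequence $(\Omega_t)_t$ of rationals with $\Omega_0=0$ and limit $\Omega$, and put
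\[\delta_s:=\Omega_{s+1}-\Omega_s,\qquad \mu(n):=\min\{t\colon\Omega_t\geq0.(\Omega\uh n)\}.\]
Then $\mu$ is nondecreasing and unbounded, $\mu(n)$ can be computed from $\Omega\uh n$, and $\Omega-\Omega_{\mu(n)}<2^{-n}$.

We use the following known facts. Those without a reference can be found in~\cite{DH}.
\begin{enumerate}
\item[(F1)] A number $x$ is random if and only if $n\leq^+K(x\uh n)$. A random number lies in only finitely many members of any sequence of uniformly effectively open sets with summable measures. The number $\Omega$ is random, and all random left-computable numbers are Turing complete.
\item[(F2)] For left-computable $\beta$ and $\beta'$ we have
\[K(\beta\uh n)\leq^+K((\beta+\beta')\uh n)\leq^+K(\Omega\uh n),\]
and likewise for $C$ (Solovay).
\item[(F3)] $\sum_n2^{n-K(\Omega\uh n)}<\infty$ (the ample excess lemma of Miller and Yu~\cite{MY}).
\item[(F4)] There is a $c$ with $\sum_\sigma2^{-K(\sigma,\rho)}\leq2^{-K(\rho)+c}$ for all strings $\rho$ (by the coding theorem).
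\item[(F5)] Regainingly approximable numbers are not random~\cite{HHJ}. Neither is the sum of two nonrandom left-computable numbers~\cite{DHN}.
\item[(F6)] If a computable nondecreasing sequence $(b_t)_t$ of rationals has a nonrandom limit $\beta$, then $(\beta-b_t)/(\Omega-\Omega_t)\to0$; see~\cite{DHN} and~\cite[Section~2]{BL}.
\item[(F7)] Let $\dd$ be a c.e.\ degree and $v\leqT\dd$ a function. Then there are uniformly computable functions $v_s$ and a \emph{modulus} $r\leqT\dd$ such that $v_s(k)=v(k)$ whenever $s\geq r(k)$ (the modulus lemma; see~\cite{Soa}).
\end{enumerate}

\section{Weighted Versions of Omega}\label{sec:weighted}

The number in~\eqref{eq:old} was obtained by multiplying the terms of a series for $\Omega$ by weights that may be raised later on. We borrow this idea from~\cite{HHJ}. However, our weights will not react to approximations of $K$. They are prescribed by a set of stages.

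\begin{defi}
An infinite set $P\subseteq\IN$ with $0\in P$ is a \emph{schedule} if it is the intersection of uniformly decidable sets $P_0\supseteq P_1\supseteq\cdots$ such that
\[P_t\cap[0,t]=P\cap[0,t]\quad\text{for all }t\in P.\]
\end{defi}

For a schedule $P$, with such sets $P_t$ fixed, we write
\begin{align*}
w(s)&:=\max(P\cap[0,s]), & \alpha_P&:=\sum_{s=0}^\infty2^{-w(s)}\delta_s,\\
w_t(s)&:=\max(P_t\cap[0,s]), & a_t&:=\sum_{s<t}2^{-w_t(s)}\delta_s,
\end{align*}
and $T_P(k):=\min\{m\in P\colon m>k\}$. For each $s$, the sequence $(w_t(s))_t$ is nonincreasing with limit $w(s)$. Hence $(a_t)_t$ is a computable increasing sequence with limit $\alpha_P\in(0,1)$.

\begin{lem}\label{lem:basic}
For every schedule $P$ the following hold.
\begin{enumerate}
\item $\alpha_P$ is regainingly approximable.
\item $\alpha_P$ and $P$ are Turing equivalent.
\item $\Omega-\Omega_t\leq2^k(\alpha_P-a_t)+(\Omega-\Omega_{T_P(k)})$ for all $k,t\in\IN$.
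\end{enumerate}
\end{lem}

\begin{proof}
All three statements come from the identity
\begin{equation}\label{eq:rest}
\alpha_P-a_t=\sum_{s<t}\bigl(2^{-w(s)}-2^{-w_t(s)}\bigr)\delta_s+\sum_{s\geq t}2^{-w(s)}\delta_s,
\end{equation}
in which every summand is nonnegative.

(1) Let $t\in P$. Then the first sum vanishes, and $w(s)\geq t$ for $s\geq t$. So $\alpha_P-a_t\leq2^{-t}\Omega<2^{-t}$.

(2) By the last estimate, $P$ computes $\alpha_P$. Conversely, given $m$, use the oracle $\alpha_P$ to find a $t>m$ with $\alpha_P-a_t<2^{-m}\delta_m$. If $m$ were in $P_t\setminus P$, then $w(m)<w_t(m)=m$, and the summand for $s=m$ in~\eqref{eq:rest} would be at least $2^{-m}\delta_m$. Thus $m\in P$ if and only if $m\in P_t$.

(3) This is clear if $t\geq T_P(k)$. Otherwise, since $w(s)\leq k$ for $s<T_P(k)$, the second sum in~\eqref{eq:rest} is at least $2^{-k}(\Omega_{T_P(k)}-\Omega_t)$.
\end{proof}

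Part~(3) is useful when $P$ has large gaps. We produce such schedules in pairs, from the even and the odd members of a sequence of movable markers. A similar alternation occurs in~\cite[Section~9]{HHJ}.

\begin{lem}\label{lem:pair}
Let $\dd$ be a c.e.\ degree and $v\leqT\dd$ a function. There are schedules $P^0,P^1$ of degree $\dd$ such that, for all $k$,
\[\max\{T_{P^0}(k),T_{P^1}(k)\}\geq v(k).\]
\end{lem}

\begin{proof}
Replacing $v(k)$ by $2v(k)+D(k)$ for a set $D\in\dd$, we may assume that $v$ has degree $\dd$. Take $(v_s)_s$ as in~(F7). We may assume $v_s(k)\leq s$, because $\min\{v_s(k),s\}$ is again an approximation with a $\dd$-computable modulus. Put
\[H_t(k):=\max\bigl(\{k+1\}\cup\{s\in[1,t]\colon(\exists x\leq k)\;v_s(x)\neq v_{s-1}(x)\}\bigr)\]
and $H(k):=\lim_tH_t(k)$. The function $H$ is nondecreasing and computable in $\dd$, and $v(k)=v_s(k)$ for all $s\geq H(k)$. In particular $v(k)\leq H(k)$, and every function that majorizes $H$ computes $v$. Directly from the definition,
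\begin{itemize}
\item[(i)] if $H_{t+1}(k)\leq t$, then $H_t(k)=H_{t+1}(k)$;
\item[(ii)] if $H(k)\leq t$, then $H_t(k)=H(k)$.
\end{itemize}
Define strictly increasing sequences $(M_i)_i$ and $(M_i[t])_i$ by
\[M_0:=M_0[t]:=0,\qquad M_{i+1}:=H(M_i),\qquad M_{i+1}[t]:=H_t(M_i[t]).\]
For $j\in\{0,1\}$ let
\begin{align*}
P^j&:=\{0\}\cup\{M_{2i+j}\colon i\in\IN\},\\
P^j_t&:=\{0\}\cup\{M_{2i+j}[t]\colon i\in\IN\}\cup\{m\colon m>t\}.
\end{align*}

\emph{Claim 1.} $P^j$ is a schedule.

\smallskip

\emph{Proof.} The sets $P^j_t$ are uniformly decidable. By~(i) and induction on $i$, if $M_i[t+1]\leq t$ then $M_i[t]=M_i[t+1]$. Hence $P^j_{t+1}\subseteq P^j_t$. If $t=M_l$ for some $l$, then~(ii) gives $M_i[t]=M_i$ for all $i\leq l$, and so $P^j_t\cap[0,t]=P^j\cap[0,t]$. This covers all $t\in P^j$. As these $t$ are unbounded, it also shows that $\bigcap_tP^j_t=P^j$.\hfill$\Diamond$

\smallskip

\emph{Claim 2.} $P^j$ has degree $\dd$.

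\smallskip

\emph{Proof.} We have $P^j\leqT H\leqT\dd$. Conversely, $P^j$ computes the function $k\mapsto M_{2k+2+j}$, and $M_{2k+2+j}\geq M_{k+1}=H(M_k)\geq H(k)$.\hfill$\Diamond$

\smallskip

Finally, given $k$, choose $i$ with $M_i\leq k<M_{i+1}$ and let $j$ be the parity of $i$. Then $T_{P^j}(k)=M_{i+2}=H(M_{i+1})\geq H(k)\geq v(k)$.
\end{proof}

\begin{defi}
Let $P$ be a schedule and $f\colon\IN\to\IN$ any function. A number $k$ is \emph{$f$-good} for $P$ if $T_P(k)\geq\mu(f(k))$. We call $P$ \emph{$f$-wide} if infinitely many $k$ are $f$-good, and \emph{wide} if it is $f$-wide for every computable $f$.
\end{defi}

\begin{cor}\label{cor:wide}
Let $\dd$ be a c.e.\ degree, and let $\mathcal F$ be a family of functions that is closed under pointwise maxima of two members. Suppose that there is a $v\leqT\dd$ such that, for each $f\in\mathcal F$, we have $v(k)\geq\mu(f(k))$ for infinitely many $k$. Then some schedule of degree $\dd$ is $f$-wide for all $f\in\mathcal F$. In particular, a wide schedule exists.
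\end{cor}

\begin{proof}
Take $P^0,P^1$ from Lemma~\ref{lem:pair}. Suppose that for both $j$ there is an $f_j\in\mathcal F$ such that $P^j$ is not $f_j$-wide. For $f:=\max\{f_0,f_1\}$ we then get $v(k)<\mu(f(k))$ for almost all $k$, a contradiction.

For the last statement let $\dd=\mathbf{0}'$ and $v=\mu\circ u$, where $u\leqT\emptyset'$ dominates all computable functions.
\end{proof}

\section{Complexity of Regainingly Approximable Numbers}\label{sec:complexity}

We can now state the main result.

\begin{theorem}\label{thm:main}
For every left-computable number $\beta$ there is a regainingly approximable $\alpha\in(0,1)$ with all of the following properties.
\begin{enumerate}
\item $K(\alpha\uh n)>K(\beta\uh n)$ for infinitely many $n$. In fact, for every order $h$ there are infinitely many $N$ such that this inequality holds for at least $N/h(N)$ numbers $n\leq N$.
\item For every computable $g\colon\IN\to\IN$ with $\sum_n2^{-g(n)}=\infty$ there are infinitely many $n$ with $K(\alpha\uh n)>n+g(n)$.
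\item There is a $c$ with $C(\alpha\uh n)\geq C(\Omega\uh n)-c$ for infinitely many $n$. For every computable unbounded $g\colon\IN\to\IN$ there are infinitely many $n$ with $C(\alpha\uh n)>n-g(n)$.
\end{enumerate}
\end{theorem}

For instance, $K(\alpha\uh n)>n+\log n+\log\log n$ holds infinitely often.

Here is the plan of the proof. If $k$ is $f$-good for $P$, then up to length $f(k)$ the initial segments of $\alpha_P$ determine those of $\Omega$ except for about $k$ bits. We choose $f$ so large that this range contains lengths at which the complexity of $\Omega$ exceeds the desired bound by much more than $k$, as well as many lengths of the kind described in Example~\ref{ex:idea}. An additive constant remains, and we remove it by changing finitely many bits.

For $k\geq2$ let
\[E_k:=\{n\colon n\equiv2^k\ (\mathrm{mod}\ 2^{k+1})\text{ and }\Omega\uh n\text{ ends in }1^{k+2}\}.\]

\begin{lem}\label{lem:decode}
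For every schedule $P$ there are a constant $c$ and a partial computable function $F$ such that the following hold for every function $f$, every $f$-good $k$ and every $n\leq f(k)$.
\begin{enumerate}
\item $K(\Omega\uh n)\leq K(\alpha_P\uh n)+2k+c$, and likewise for $C$.
\item If $k\geq2$ and $n\in E_k$, then $F(\alpha_P\uh n)=\Omega\uh n$.
\end{enumerate}
\end{lem}

\begin{proof}
For a string $\sigma$ let $\tau(\sigma)$ be the least $t$ with $a_t>0.\sigma$. This partial computable function is defined and positive on all initial segments of $\alpha_P$. Let $k$ and $n$ be as in the statement and $t:=\tau(\alpha_P\uh n)$. Then $\alpha_P-a_t<2^{-n}$, so Lemma~\ref{lem:basic}(3) yields
\begin{equation}\label{eq:close}
0<\Omega-\Omega_t<2^{k-n}+2^{-f(k)}\leq2^{k+1-n}.
\end{equation}

(1) By~\eqref{eq:close}, the number $2^n\bigl(0.(\Omega\uh n)-0.(\Omega_t\uh n)\bigr)$ is an integer in $[0,2^{k+1}]$. It has a self-delimiting code of length at most $2k+O(1)$. This code, followed by a program for $\alpha_P\uh n$, describes $\Omega\uh n$.

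(2) On an input $\sigma$ of length $n>0$, the function $F$ finds the largest $k$ such that $2^k$ divides $n$. If $k\geq2$, so that $n\geq k+2$, it returns
\[\bigl(\Omega_{\tau(\sigma)}\uh(n-k-2)\bigr)\,1^{k+2}.\]
Now let $n\in E_k$ and write $\Omega\uh n=\rho1^{k+2}$. Since $\rho1$ is an initial segment of $\Omega$, we have $\Omega>0.\rho+2^{k+1-n}$. Together with~\eqref{eq:close} this gives
\[0.\rho<\Omega_t<\Omega\leq0.\rho+2^{-|\rho|}.\]
Thus $\Omega_t$ begins with $\rho$, and $F(\alpha_P\uh n)=\Omega\uh n$.
\end{proof}

For this function $F$ we write $G_P:=\{n\colon F(\alpha_P\uh n)=\Omega\uh n\}$.

\begin{prop}\label{prop:three}
In each of the following cases there is a computable $f$ such that the displayed formula holds for every $f$-wide schedule $P$.
\begin{enumerate}
\item $h$ is an order:
\[\limsup_{N\to\infty}\ \frac{h(N)}{N}\cdot|G_P\cap[0,N]|=\infty.\]
\item $g\colon\IN\to\IN$ is computable and $\sum_n2^{-g(n)}=\infty$:
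\[\limsup_{n\to\infty}\ \bigl(K(\alpha_P\uh n)-n-g(n)\bigr)=\infty.\]
\item $g\colon\IN\to\IN$ is computable and unbounded:
\[\limsup_{n\to\infty}\ \bigl(C(\alpha_P\uh n)-n+g(n)\bigr)=\infty.\]
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $f(k)$ be the least power of two with $f(k)\geq2^{3k+5}$ and $h(f(k))\geq2^{3k}$. For $k\geq2$ and $x\in(0,1]$, let $Z_k(x)$ count the $n\leq f(k)$ such that $n\equiv2^k\pmod{2^{k+1}}$ and $x\uh n$ ends in $1^{k+2}$. There are $2^{-k-1}f(k)$ candidates $n$, and they concern disjoint blocks of bits. So under Lebesgue measure $Z_k$ is binomially distributed with mean
\[m_k=2^{-2k-3}f(k)\geq2^{k+2}\]
and variance at most $m_k$. By Chebyshev's inequality, the event $Z_k<m_k/2$ has measure at most $4/m_k\leq2^{-k}$. It is decided by the first $f(k)$ bits, uniformly in $k$. Hence by~(F1), for almost all $k$,
\[|E_k\cap[0,f(k)]|=Z_k(\Omega)\geq2^{-2k-4}f(k).\]
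If such a $k$ is $f$-good and $N=f(k)$, then $E_k\cap[0,N]\subseteq G_P$ by Lemma~\ref{lem:decode}(2). The expression in~(1) is then at least $2^{k-4}$.

\smallskip

(2) Let $f(k)$ be minimal with $\sum_{n=k}^{f(k)}2^{-g(n)}\geq2^{3k}$. By Lemma~\ref{lem:decode}(1) and~(F3) there is a $c'$ such that, for all $f$-good $k$,
\[\sum_{n=k}^{f(k)}2^{n-K(\alpha_P\uh n)}\leq2^{2k+c'}\leq\sum_{n=k}^{f(k)}2^{-g(n)-k+c'}.\]
Comparing terms, we find an $n\geq k$ with $K(\alpha_P\uh n)\geq n+g(n)+k-c'$.

\smallskip

(3) Let $f(k)$ be the least $n\geq k$ with $g(n)\geq4k$. The sets of sequences $X$ with $C(X\uh f(k))<f(k)-k$ are uniformly effectively open and have measure at most $2^{-k}$. So $\Omega$ avoids almost all of them. For all large $f$-good $k$ and $n=f(k)$, Lemma~\ref{lem:decode}(1) therefore gives
\[C(\alpha_P\uh n)\geq n-3k-c\geq n-g(n)+k-c.\qedhere\]
\end{proof}

For a string $\sigma$, let $\alpha_P^\sigma$ be the number obtained by overwriting the first $|\sigma|$ bits of $\alpha_P$ with $\sigma$. It differs from $\alpha_P$ by a rational, so it is regainingly approximable and has the same degree. Its plain and prefix-free initial segment complexities differ from those of $\alpha_P$ by at most a constant. We next show that this difference can be turned to our advantage.

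\begin{lem}\label{lem:constant}
Let $P$ be a schedule and let $\beta$ be left-computable. There is an $\ell$ such that for almost all $n\in G_P$ some $\sigma\in\{0,1\}^\ell$ satisfies $K(\alpha_P^\sigma\uh n)>K(\beta\uh n)$.
\end{lem}

\begin{proof}
The constants $c_1,c_2,c_3$ below do not depend on $\ell$, $\sigma$ or $n$. Let $\ell\geq1$, and let $n\in G_P$ be so large that $n\geq\ell$ and $a_n\uh\ell=\alpha_P\uh\ell$. Given $\ell$ and $\alpha_P^\sigma\uh n$, where $|\sigma|=\ell$, we can read off $\sigma$, restore $\alpha_P\uh n$ with the help of $a_n$, and apply $F$. Hence
\[K(\sigma,\Omega\uh n)\leq K(\alpha_P^\sigma\uh n)+2\log\ell+c_1.\]
On the other hand, by~(F4) and~(F2), one of the $2^\ell$ strings $\sigma$ satisfies
\[K(\sigma,\Omega\uh n)\geq K(\Omega\uh n)+\ell-c_2\geq K(\beta\uh n)+\ell-c_3.\]
So any $\ell$ with $\ell>2\log\ell+c_1+c_3$ is as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
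Let $P$ be any wide schedule; one exists by Corollary~\ref{cor:wide}. Call $G\subseteq\IN$ \emph{frequent} if $h(N)\cdot|G\cap[0,N]|/N$ is unbounded for every order $h$. Finite sets are not frequent. Since the minimum of finitely many orders is an order, a finite union of sets can be frequent only if one of the sets is.

By Proposition~\ref{prop:three}(1), $G_P$ is frequent. By Lemma~\ref{lem:constant} there is therefore a $\sigma$ such that $\{n\colon K(\alpha_P^\sigma\uh n)>K(\beta\uh n)\}$ is frequent. Thus $\alpha:=\alpha_P^\sigma$ satisfies~(1). The first statement of~(3) holds along $G_P$. The second one and~(2) follow from Proposition~\ref{prop:three}(3) and~(2), whose conclusions are not affected by additive constants. In particular $\alpha$ is irrational, and so $\alpha\in(0,1)$.
\end{proof}

In the rest of this section we show that the theorem is sharp. By~(F2), no left-computable number exceeds $K(\Omega\uh n)$ or $C(\Omega\uh n)$ by unbounded amounts. The conditions on $g$ cannot be relaxed either.

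\begin{cor}\label{cor:threshold}
Let $g\colon\IN\to\IN$ be computable.
\begin{enumerate}
\item Some regainingly approximable $\alpha$ has $K(\alpha\uh n)>n+g(n)$ for infinitely many $n$ if and only if $\sum_n2^{-g(n)}=\infty$.
\item Some regainingly approximable $\alpha$ has $C(\alpha\uh n)>n-g(n)$ for infinitely many $n$ if and only if $g$ is unbounded.
\end{enumerate}
Both statements remain true for left-computable in place of regainingly approximable numbers.
\end{cor}

\begin{proof}
Theorem~\ref{thm:main} gives sufficiency. Necessity is a standard argument. Let $(b_t)_t$ be a computable nondecreasing rational approximation of a number $\beta$. For each $\ell\geq1$ and almost all $n$ we have $\beta\uh\ell=b_n\uh\ell$, so $\beta\uh n$ can be computed from $\ell$ and its last $n-\ell$ bits. Hence, with constants independent of $\ell$,
\begin{align*}
C(\beta\uh n)&\leq n-\ell+2\log\ell+O(1),\\
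K(\beta\uh n)&\leq n+K(n)-\ell+2\log\ell+O(1).
\end{align*}
So $n-C(\beta\uh n)$ and $n+K(n)-K(\beta\uh n)$ tend to infinity. It remains to note that $K(n)\leq^+g(n)$ if $\sum_n2^{-g(n)}<\infty$.
\end{proof}

\begin{remark}
Divergence is sufficient in Corollary~\ref{cor:threshold}(1) even for $g\leqT\emptyset'$. Indeed, the proof of Proposition~\ref{prop:three}(2) then yields an $f\leqT\emptyset'$, and Corollary~\ref{cor:wide} applies with $\dd=\mathbf 0'$ and $\mathcal F=\{f\}$.

Some effectivity is needed, though. List all regainingly approximable numbers as $\gamma_0,\gamma_1,\ldots$ By~(F5), no sum $\gamma_0+\dots+\gamma_i$ is random. So by~(F1) and~(F2) there are $n_0<n_1<\cdots$ with $K(\gamma_j\uh n_i)<n_i$ for all $j\leq i$. Put $g(n_i):=0$, and $g(n):=n$ elsewhere. Then the series diverges, but each $\gamma_j$ has $K(\gamma_j\uh n)\leq n+g(n)$ for almost all $n$.
\end{remark}

Finally, for $\beta=\Omega$ the order $h$ in Theorem~\ref{thm:main}(1) cannot be replaced by any constant.

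\begin{theorem}\label{thm:density}
Let $\gamma$ be left-computable and not random. Then for every $c$ the set $G:=\{n\colon K(\gamma\uh n)\geq K(\Omega\uh n)-c\}$ has density zero.
\end{theorem}

\begin{proof}
We may assume that $\gamma\in(0,1]$. Let $(x_t)_t$ be a computable nondecreasing sequence of positive rationals with limit $\gamma$, and write $\kappa(n):=K(\Omega\uh n)$. Fix $\ell\geq1$. By~(F6), for almost all $n$,
\[\gamma-x_{\mu(n)}\leq2^{-\ell}(\Omega-\Omega_{\mu(n)})<2^{-n-\ell}.\]
For these $n$, the string $\gamma\uh(n+\ell)$ is either $x_{\mu(n)}\uh(n+\ell)$ or its lexicographic successor. As $\mu(n)$ is computable from $\Omega\uh n$, we get
\[K(\gamma\uh(n+\ell))\leq\kappa(n)+2\log\ell+O(1).\]
Also, $\Omega\uh(n+\ell)$ can always be described by $\Omega\uh n$, the number $\ell$ and $\ell$ further bits. So there is a $c'$, independent of $\ell$, such that with $e:=2\log\ell+c'$,
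\[\kappa(n+\ell)-\kappa(n)\leq\begin{cases}
e&\text{for almost all $n$ with }n+\ell\in G,\\
\ell+e&\text{for all }n.
\end{cases}\]
We sum over $n<N$. On the left we obtain $\sum_{i<\ell}(\kappa(N+i)-\kappa(i))$, which by~(F1) is at least $\ell N-O(1)$, where constants may now depend on $\ell$. Thus
\[\ell N\leq(\ell+e)N-\ell\cdot|G\cap[0,N]|+O(1).\]
The upper density of $G$ is therefore at most $(2\log\ell+c')/\ell$. As $\ell$ was arbitrary, it is zero.
\end{proof}

\section{Computability-Theoretic Properties}\label{sec:degrees}

We now locate the numbers of the previous section in the Turing degrees. A degree $\dd$ is \emph{array noncomputable}~\cite{DJS} if for every function $u\leqw\emptyset'$ there is a $v\leqT\dd$ with $v(k)\geq u(k)$ for infinitely many $k$. It is \emph{totally $\omega$-c.a.}~\cite{DGW} if every function $u\leqT\dd$ satisfies $u\leqw\emptyset'$.

We need three simple observations. First, $\mu\circ f\leqw\emptyset'$ for computable $f$, because $\Omega\leqw\emptyset'$. Secondly, for every $u\leqw\emptyset'$ there is a computable $B$ with
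\begin{equation}\label{eq:B}
K(u(k))\leq B(k)\quad\text{for all }k,
\end{equation}
because $u(k)$ is computed from $k$ and a string of computably bounded length. Thirdly, if $(x_t)_t$ is a computable nondecreasing rational approximation of $\gamma$, then its \emph{settling time}
\[m(n):=\min\{t\colon(\forall s\geq t)\;x_s\uh n=\gamma\uh n\}\]
is nondecreasing and computable from $\gamma$.

The next result is an analogue of Kummer's gap theorem for c.e.\ sets~\cite{Kum}, whose prefix-free version is due to Barmpalias and Downey~\cite{BD}. Downey and Greenberg~\cite{DG} showed that the same dividing line governs which c.e.\ degrees compute a real of effective packing dimension one. The new part is~(1). Part~(2) is essentially Kummer's argument, included for completeness.

\begin{theorem}\label{thm:gap}
Let $\dd$ be a c.e.\ degree.
\begin{enumerate}
\item Suppose that $\dd$ is array noncomputable. Let $\beta$ be left-computable, and let $g$ be computable with $\sum_n2^{-g(n)}=\infty$. Then $\dd$ contains a regainingly approximable $\alpha$ such that each of $K(\alpha\uh n)>K(\beta\uh n)$ and $K(\alpha\uh n)>n+g(n)$ holds infinitely often.
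\item Otherwise, $K(\gamma\uh n)\leq^+K(n)+h(n)$ for every left-computable $\gamma\leqT\dd$ and every order $h$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $f$ be the maximum of the functions provided by Proposition~\ref{prop:three}(1) for $h(N)=N+1$ and by Proposition~\ref{prop:three}(2) for $g$. Since $\mu\circ f\leqw\emptyset'$, Corollary~\ref{cor:wide} yields an $f$-wide schedule $P$ of degree $\dd$. As $\mu$ is nondecreasing, both conclusions of the proposition hold for $P$. In particular $G_P$ is infinite. By Lemma~\ref{lem:constant} and the pigeonhole principle, some $\alpha_P^\sigma$ is as required.

\smallskip

(2) Let $u\leqw\emptyset'$ dominate all $\dd$-computable functions, and take $B$ as in~\eqref{eq:B}. Choose a computable, strictly increasing $L$ with $h(L(k))\geq B(k)$. Let $(x_t)_t$ approximate $\gamma$, with settling time $m$. For almost all $k$ we have $m(L(k+1))\leq u(k)$. For such $k$ and $L(k)\leq n<L(k+1)$ it follows that $\gamma\uh n=x_{u(k)}\uh n$, and so
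\[K(\gamma\uh n)\leq^+K(n)+B(k)\leq K(n)+h(n).\qedhere\]
\end{proof}

In Theorem~\ref{thm:gap}(1) the number $\alpha$ depends on $g$. Removing this dependence leads to a different class of degrees, which also appears in the work of Brodhead, Downey and Ng~\cite{BDN} on computably bounded randomness. The proof of $(3)\Rightarrow(1)$ below adapts an idea of theirs.

\begin{theorem}
For a c.e.\ degree $\dd$ the following are equivalent.
\begin{enumerate}
\item $\dd$ is not totally $\omega$-c.a.
\item For every left-computable $\beta$, the number $\alpha$ in Theorem~\ref{thm:main} can be chosen in $\dd$.
\item $\dd$ contains a left-computable $\gamma$ such that, for every computable $g$ with $\sum_n2^{-g(n)}=\infty$, we have $K(\gamma\uh n)>n+g(n)$ infinitely often.
\end{enumerate}
\end{theorem}

\begin{proof}
$(1)\Rightarrow(2)$: Choose a function $u\leqT\dd$ with $u\not\leqw\emptyset'$. By~(F7) it has a computable approximation $(u_s)_s$ with a modulus $v\leqT\dd$. Suppose that for some computable $f$ we had $v(k)<\mu(f(k))$ for almost all $k$. Then $u(k)=u_{\mu(f(k))}(k)$ for almost all $k$, and hence $u\leqw\emptyset'$, a contradiction. So Corollary~\ref{cor:wide} yields a wide schedule of degree $\dd$. The proof of Theorem~\ref{thm:main} turns it into a number of the same degree.

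\smallskip

$(2)\Rightarrow(3)$: Take $\gamma=\alpha$.

\smallskip

$(3)\Rightarrow(1)$: Let $(x_t)_t$ approximate $\gamma$, with settling time $m$, and assume that $\dd$ is totally $\omega$-c.a. Then $u:=m\circ m$ satisfies~\eqref{eq:B} for some computable $B$. Choose a computable, strictly increasing $L$ with $L(k)\geq2B(k)$. The set
\[W:=\{k\colon m(k)>L(k)\}=\{k\colon(\exists s>L(k))\;x_s\uh k\neq x_{L(k)}\uh k\}\]
is c.e. It is infinite because $\gamma$ is not computable.

Let $k\in W$ and $n=L(k)$. Then $m(n)\leq m(m(k))=u(k)$, so $\gamma\uh n=x_{u(k)}\uh n$ and $K(\gamma\uh n)\leq^+K(n)+n/2$. Now let $g$ vanish on an infinite decidable subset of $L(W)$, and put $g(n):=n$ elsewhere. Then $g$ is computable and $\sum_n2^{-g(n)}=\infty$, but $K(\gamma\uh n)\leq n+g(n)$ for almost all $n$. This contradicts~(3).
\end{proof}

\section{Splitting Nonrandom Numbers}\label{sec:splitting}

A real is \emph{regular} if it is a finite sum of numbers $\sum_{a\in A}2^{-a-1}$ with $A$ c.e. Hertling, H\"olzl and Janicki~\cite[Section~9]{HHJ} gave an algorithm that splits every regular real into two regainingly approximable ones. Regular reals have only logarithmic initial segment complexity. We show that nonrandomness is all that is needed.

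Other splittings of nonrandom left-computable numbers are known. Downey, Hirschfeldt and Nies~\cite{DHN} split every noncomputable one into two numbers of smaller Solovay degree. Miyabe, Nies and Stephan~\cite{MNS} found a Schnorr random one that is a sum of two left-computable numbers which are far from random.

\begin{theorem}\label{thm:split}
Let $(q_t)_t$ be a computable sequence of nonnegative rationals whose sum $\gamma$ is finite and not random. Uniformly in $(q_t)_t$ one can compute a partition $\IN=S_0\cup S_1$ such that, for both $j\in\{0,1\}$,
\begin{enumerate}
\item the number $\gamma^j:=\sum_{s\in S_j}q_s$ is low, and
\item $\sum_{s\in S_j,\,s\geq t}q_s<2^{-t}$ for infinitely many $t$.
\end{enumerate}
\end{theorem}

For a c.e.\ set, forbidding the enumeration of small numbers bounds the total future growth of the associated real. For a general series, forbidding large terms does not. We therefore first rank the terms in a different way. The idea of watching an approximation move inside a universal test goes back to Ku\v{c}era and Slaman~\cite{KS}; see also Bienvenu and Shen~\cite{BS}.

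\begin{lem}\label{lem:rank}
From $(q_t)_t$ as in Theorem~\ref{thm:split} one can uniformly compute a function $p\colon\IN\to\IN$ that tends to infinity and satisfies
\[\sum_{t\colon p(t)\geq k}q_t\leq2^{-k}\quad\text{for all }k\geq1.\]
\end{lem}

\begin{proof}
Let $(U_k)_{k\geq1}$ be a universal Martin-L\"of test on $\IR$. So the $U_k$ are uniformly effectively open, and $U_k$ has measure at most $2^{-k}$ and contains every nonrandom number. Let $U_k[t]$ be the union of the finitely many open rational intervals enumerated into $U_k$ by stage $t$. Put $x_t:=\sum_{s<t}q_s$, and let $p(t)$ be the largest $k\leq t$ such that
\[[x_t,x_{t+1}]\subseteq U_i[t]\quad\text{for all $i$ with }1\leq i\leq k.\]
The intervals $[x_t,x_{t+1}]$ with $p(t)\geq k$ lie in $U_k$ and have disjoint interiors, which gives the inequality. For each $i$, some open interval around $\gamma$ is enumerated into $U_i$, and it contains $[x_t,x_{t+1}]$ for almost all $t$. Hence $p$ tends to infinity.
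\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:split}]
We follow the strategy of Sacks' splitting theorem~\cite{Sac}, with $p(t)$ in the role of the number enumerated at stage $t$.

Let $(V_e)_e$ be a standard list of the effectively open subsets of $\IR$, with finite approximations $V_e[t]$. Write $x^j_t:=\sum_{s\in S_j,\,s<t}q_s$. The index $i=2e+j$, where $j\in\{0,1\}$, will try to keep $\gamma^j$ inside $V_e$; we say that it \emph{protects} $S_j$. At any time an index $i$ is either inactive, or active with a restraint $r_i\in\IN$. Initially all indices are inactive. Stage $t$ consists of three steps.
\begin{itemize}
\item[(a)] Activate every inactive $i=2e+j\leq t$ with $[x^j_t,x^j_t+2^{-t}]\subseteq V_e[t]$, and set $r_i:=t+1$.
\item[(b)] Call an active index $i$ \emph{threatened} if $p(t)<r_i$. If there is such an index, put $t$ into the set that is not protected by the least one. Otherwise put $t$ into $S_0$.
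\item[(c)] Deactivate all threatened indices that protect the set which received $t$.
\end{itemize}
The partition is computable uniformly in $(q_t)_t$. We now verify its properties.

\smallskip

\emph{Claim 1.} Every index changes its state only finitely often.

\smallskip

\emph{Proof.} Assume this for all indices below $i$. Their restraints are then bounded. Since $p$ tends to infinity, from some stage on none of them is threatened. Whenever $i$ is threatened after that stage, it is the least threatened index, and so it is not deactivated. Hence it changes its state at most once more.\hfill$\Diamond$

\smallskip

\emph{Claim 2.} If $2e+j$ is activated at stage $t$ and stays active forever, then $\gamma^j-x^j_t<2^{-t}$ and $\gamma^j\in V_e$.

\smallskip

\emph{Proof.} By step~(c), every $s\geq t$ in $S_j$ has $p(s)\geq t+1$. So Lemma~\ref{lem:rank} gives $\gamma^j-x^j_t\leq2^{-t-1}$. The condition in step~(a) now shows that $\gamma^j\in V_e$.\hfill$\Diamond$

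\smallskip

\emph{Claim 3.} If $\gamma^j\in V_e$, then $2e+j$ is active from some stage on.

\smallskip

\emph{Proof.} Some open interval around $\gamma^j$ is enumerated into $V_e$, so the inclusion in step~(a) holds for almost all $t$. Thus the index cannot remain inactive forever, and Claim~1 applies.\hfill$\Diamond$

\smallskip

By the three claims, the set $I_j:=\{e\colon\gamma^j\in V_e\}$ is limit computable, so $I_j\leqT\emptyset'$. If $\gamma^j$ is rational, it is low. Otherwise consider, for a given $y$, the union of the open intervals
\[(z+0.\sigma,\ z+0.\sigma+2^{-|\sigma|})\]
over all $z\in\IZ$ and all strings $\sigma$ such that the $y$-th oracle machine halts on input $y$ with oracle $\sigma$. This set is effectively open uniformly in $y$, and it contains $\gamma^j$ exactly when $y$ is in the jump of $\gamma^j$. So the jump reduces to $I_j$, which proves~(1).

There are infinitely many $e$ with $V_e=\IR$. For each of them, by Claim~3, the index $2e+j$ is activated for good at some stage $t\geq2e+j$. Claim~2 now gives~(2).
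\end{proof}

Since the theorem only distributes the terms of the given series, the summands of a regular real can again be chosen regular, as in~\cite{HHJ}. We conclude with the resulting characterization of randomness.

\begin{cor}
For a left-computable number $\gamma$ the following are equivalent.
\begin{enumerate}
\item $\gamma$ is not Martin-L\"of random.
\item $\gamma$ is a sum of two regainingly approximable numbers.
\item $\gamma$ is a sum of finitely many regainingly approximable numbers.
\item $\gamma$ is a sum of two low left-computable numbers.
\item $\gamma$ is a sum of two Turing incomplete left-computable numbers.
\end{enumerate}
\end{cor}

\begin{proof}
Assume~(1), and let $(x_t)_t$ be a computable nondecreasing rational approximation of $\gamma$. Apply Theorem~\ref{thm:split} to $q_t:=x_{t+1}-x_t$, whose sum $\gamma-x_0$ is not random, and add $x_0$ to one of the two summands. This gives~(2) and~(4), which imply~(3) and~(5), respectively. The summands in~(3) are not random by~(F5), and those in~(5) are not random by~(F1). In both cases~(F5) yields~(1).
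\end{proof}

\end{document}
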